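# Tight Lower Bounds for Parallel Diffusion Sampling with Poisson Codebooks

Claude

*Autonomous unpublished manuscript*

## Abstract

Diffusion models generate a sample by calling a denoiser many times in succession. Since parallel hardware can answer many calls at once, it is natural to ask how many rounds of calls are unavoidable. For a bounded $d$-dimensional distribution smoothed with Gaussian noise, $\widetilde O(\sqrt d)$ rounds are known to suffice, while the best known lower bound is $\widetilde\Omega(d^{1/3})$.

In this paper, I show that the square root is the right exponent. Every sampler that makes polynomially many queries needs $\Omega(\sqrt d/\ln^{3/2}d)$ rounds, even if its denoiser has inverse-polynomial error at *every* point and noise level.

The proof has three steps. (1) I use the Poisson process construction behind relative entropy coding to build a codebook whose posterior weights are spread thinly across scales, whatever the query. (2) I couple copies of the codebook through a random graph and implement the denoiser by exponential races over its cliques. (3) I show that a round of races enlarges the known cliques by only logarithmically many vertices.

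## 1 Introduction

A diffusion model produces an image by removing noise a little at a time, and each step waits for the one before it. Methods such as Picard iteration (Shih et al., 2023) and speculative sampling (Hu et al., 2025) shorten the wait by evaluating the denoiser at many points simultaneously. How far can such methods go?

I answer this question with a tool from data compression. Flamich (2025) develops relative entropy coding around the idea that sampling is a search over the points of a Poisson process, and that rescaling the arrival times makes a single process serve every target distribution. In compression, this lets the sender and receiver share one codebook. Here, it yields one codebook that is hard for every query.

### 1.1 Parallel Diffusion Sampling

**Definition 1.1 (Accurate denoiser).** The denoiser of a distribution $\mu$ on $\mathbb R^d$ is
$$\mathcal D_\mu(y,\sigma)=\mathbb E[X\mid X+\sigma\xi=y],$$
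where $X\sim\mu$ and $\xi\sim\mathcal N(0,I)$ are independent. A function $\widehat{\mathcal D}$ is *$\varepsilon$-accurate* for $\mu$ if $\|\widehat{\mathcal D}(y,\sigma)-\mathcal D_\mu(y,\sigma)\|_2\le\varepsilon$ for all $y\in\mathbb R^d$ and $\sigma>0$.

**Definition 1.2 (Parallel sampler).** An *$(R,Q)$-sampler* is a randomised algorithm that makes at most $Q$ queries to $\widehat{\mathcal D}$, in at most $R$ batches, and outputs a point of $\mathbb R^d$. Each batch may depend on the answers to earlier batches. Computation is unlimited.

**Theorem 1.3 (Lower bound on the number of rounds).** *Let $d$ exceed an absolute constant, let $Q\ge1$ and $0<\varepsilon\le1$, and let $R$ be an integer with*
$$1\le R\le 10^{-6}\,\frac{\sqrt d}{\ln^{3/2}(Qd/\varepsilon)}.$$
*For every $(R,Q)$-sampler, there are a distribution $\mu$ on $\{\pm1\}^d$ and an $\varepsilon$-accurate denoiser for it such that the sampler's output law $\nu$ satisfies*
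$$\delta_{\rm TV}\big(\nu,\ \mu*\mathcal N(0,s^2I)\big)\ge1-1/d\qquad\text{for every }s\in[0,1].$$

Uniform accuracy is a stronger promise than the usual mean-square accuracy, so the theorem covers that model too. It gives $d^{1/2-o(1)}$ rounds even when $Q$ and $1/\varepsilon$ are as large as $\exp(d^{o(1)})$.

### 1.2 A Brief History of the Problem

**Upper bounds.** Hu et al. (2025) obtained $\widetilde O(d^{2/3})$ rounds at constant accuracy. Anari et al. (2025) improved this as follows. If $\mu$ is supported within distance $D$ of its mean, one can use $\mathcal D_\mu$ to sample within total variation $\delta$ of $\mu*\mathcal N(0,s^2I)$ in
$$O\big(\sqrt d\cdot\operatorname{polylog}(D,d,1/s,1/\delta)\big)$$
expected rounds. They also note that their algorithm tolerates denoiser error. Theorem 1.3 has $D\le2\sqrt d$ and allows $s=1$, so it matches this bound up to logarithmic factors.

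**Lower bounds.** Xun and Price (2026) and Chen and Wang (2026) bound the *total* number of queries by hiding a narrow window of informative noise levels. This does not bound rounds, as one batch can scan all the levels.

The closest work is that of Kou and Wang (2026), who prove an $\widetilde\Omega(d^{1/3})$ bound on rounds using random codebooks with separated rates. They also prove an $\Omega(d)$ bound for uniform distributions on anisotropic boxes. Those targets are unsmoothed, so they fall outside the setting above. The exponent $1/3$ appeared earlier for parallel search (Karp et al., 1988) and for sampling with exact counting oracles (Anari et al., 2024).

### 1.3 Hard Distributions from Poisson Processes

Where does the cube root come from? Informally, the log-density ratio of a block of length $n$ fluctuates by about $\sqrt n$. Hence only about $\sqrt n$ codebook rates can be kept apart, and using one block per rate costs $n^{3/2}$ dimensions.

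My construction does not separate rates. Every block uses the same Poisson codebook, which contains a whole range of rates: a codeword arriving at time $T$ has weight proportional to $1/T$. A query multiplies this weight by a density ratio $\rho$, and so replaces $T$ with $T/\rho$. This is the map used by A* sampling. It shows that no query can put much weight on any one scale, apart from a short list of heavy codewords.

I then require the codewords in different blocks to form a clique in a random graph. Each known member of a clique boosts the weights of its neighbours, which may expose further members. However, so little weight lies near any visibility threshold that these cascades die out. The sampler must therefore build a clique of size roughly $\sqrt d$ a few vertices at a time.

### 1.4 Outline and Contributions

- **Section 2** constructs the target.

  *Contributions:* The rescaling is due to Maddison et al. (2014), Maddison (2016) and Li and El Gamal (2018), and I follow Flamich (2025, Chapter 4). The stability of power-law Poisson weights under reweighting is also familiar from spin glasses (Ruelle, 1987). The hard distribution is new.
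- **Section 3** constructs the accurate denoiser.

  *Contributions:* Exponential races are standard, and averaging over light codewords is a form of soft covering (Cuff, 2013). The reduction of denoising to a race over cliques is new.
- **Section 4** proves Theorem 1.3.

  *Contributions:* Handling negative information with Harris's inequality is standard in random graph theory. The cascade bound, Lemma 4.2, is the main new estimate.

**Required preliminaries.** Besides the inequalities of Chebyshev, Hoeffding and Bernstein, I use three facts.

1. **Mapping** (Kingman, 1993; Maddison, 2016). Let $\{(Y,T)\}$ be a Poisson process on $\mathcal Y\times[0,\infty)$ with mean measure $P\otimes\lambda$, where $\lambda$ is Lebesgue measure. If $\rho=dP'/dP>0$, then $\{(Y,T/\rho(Y))\}$ is a Poisson process with mean measure $P'\otimes\lambda$.
2. **Exponential race.** For finitely many weights $u_i>0$ and independent $E_i\sim\mathrm{Exp}(1)$, index $i$ minimises $E_i/u_i$ with probability proportional to $u_i$.
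3. **Harris's inequality** (Harris, 1960). For independent Bernoulli variables, conditioning on a decreasing event cannot raise the probability of an increasing event.

### 1.5 Notation

Throughout, $d,Q,\varepsilon,R$ are as in Theorem 1.3, and estimates hold for sufficiently large $d$. I set
$$c=\lceil20\ln(Qd/\varepsilon)\rceil,\qquad r=5cR,\qquad N=1800\,cr,\qquad n=80N,\qquad L=\lceil5\ln d\rceil.$$
The assumption on $R$ gives
$$rn=3.6\cdot10^6\,c^3R^2\le d.$$
In particular, $r^2$, $c$ and $N$ are at most $d$. Also, $L\le c$ and $r\ge100\ln d$.

I split the first $rn$ coordinates into $r$ *blocks* of length $n$, and write $x^{(j)}$ for block $j$ of a vector $x$.

## 2 Constructing the Target with Poisson Processes

This section first rewrites denoising as tilting. It then builds the codebook and couples the blocks.

### 2.1 Denoising as Tilting

For a vector $\theta$ with entries in $[-1,1]$, let
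$$\rho_\theta(x)=\prod_i(1+\theta_ix_i).$$
This is the density of independent signs with mean $\theta$ relative to uniform signs. For a fully supported $\mu$ on $\{\pm1\}^d$, define the tilted mean
$$m(\theta)=\frac{\sum_x\mu(x)\rho_\theta(x)\,x}{\sum_x\mu(x)\rho_\theta(x)}.$$
Since $e^{hx}=\cosh(h)(1+x\tanh h)$ for $x=\pm1$, Bayes' rule gives
$$\mathcal D_\mu(y,\sigma)=m\big(\tanh(y/\sigma^2)\big),\tag{1}$$
with $\tanh$ applied coordinatewise. Hence it suffices to approximate $m$.

For union bounds, I fix a grid $\Gamma\subset(-1,1)$ that contains $0$, has at most $e^{5d}$ points and comes within $e^{-4d}$ of every point of $[-1,1]$.

### 2.2 Mapping: The Poisson Codebook

Let $P$ be uniform on $\{\pm1\}^n$, and let $\Pi$ be a Poisson process on $\{\pm1\}^n\times[e^N,e^{2N}]$ with mean measure $P\otimes\lambda$.

**Lemma 2.1 (Properties of the codebook).** *With positive probability, all of the following hold.*

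1. **Size.** $|\Pi|\le2e^{2N}$ *and* $\sum_{(Y,T)\in\Pi}1/(NT)\ge3/4$.
2. **Separation.** $\langle Y,Y'\rangle\le n/2$ *for any two distinct points of* $\Pi$.
3. **Counting.** *For every $\vartheta\in\Gamma^n$ and integer $l\ge L$, at most $2e^l/N$ points satisfy $NT/\rho_\vartheta(Y)\le e^l$.*

*Proof.* I show that each item fails with vanishing probability.

**(1)** The size is Poisson with mean at most $e^{2N}$. The sum has mean $\int_{e^N}^{e^{2N}}dt/(Nt)=1$ and variance at most $e^{-N}$. Apply Chebyshev's inequality to both.

**(2)** By Hoeffding's inequality, the expected number of violating pairs is at most $e^{4N}e^{-n/8}=e^{-6N}$.

**(3)** The process $\Pi$ is a restriction of one whose times range over $[0,\infty)$. By the mapping theorem, the rescaled times $T/\rho_\vartheta(Y)$ of the larger process have unit rate, whatever $\vartheta$ is. Hence the count is dominated by a Poisson variable with mean $z=e^l/N\ge d^4e^{l-L}$. This exceeds $2z$ with probability at most $e^{-z/3}$. The total failure probability is at most $e^{5d^2}\sum_{i\ge0}\exp(-d^4e^i/3)$. ∎

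From now on, I fix such a $\Pi$. The sampler may know it.

**Vertices and levels.** Give each block its own copy $V_j=\{j\}\times\Pi$ of the codebook, and call the elements of these copies *vertices*. For $\theta\in\Gamma^d$, the *weight* and *level* of $v=(j,Y,T)$ are
$$a_\theta(v)=\frac{\rho_{\theta^{(j)}}(Y)}{NT},\qquad \ell_\theta(v)=-\ln a_\theta(v).$$
I call $Y$ the codeword of $v$, and call $v$ *heavy* if $\ell_\theta(v)\le L$. I order the vertices by increasing level, breaking ties by a fixed rule, and drop the subscript $\theta$ when it is clear.

**Corollary 2.2 (Flatness).** *For every $\theta\in\Gamma^d$, there are at most $d^5$ heavy vertices, and the other vertices have total weight at most $d$. Moreover, for every interval $I$ of length $|I|\ge1$,*
$$\sum_{v\text{ not heavy}:\ \ell(v)\in I}a(v)\le\frac{|I|}{100c}.\tag{2}$$

*Proof.* There are at most $2re^L/N\le d^5$ heavy vertices.

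For an integer $l>L$, the vertices of one block with level in $(l-1,l]$ have total weight at most $(2e^l/N)e^{1-l}\le6/N$. The interval $I$ meets at most $3|I|$ such unit intervals. Summing over blocks gives $18r|I|/N$, which is (2).

Finally, levels in $(L,L+3N]$ carry weight at most $54r$ by (2). Higher levels carry at most $2re^{2N}e^{-3N}\le1$. ∎

### 2.3 Coupling the Blocks with a Random Graph

Let $G$ be the random graph that joins each pair of vertices from different blocks independently with probability $e^{-c}$.

A *selection* is a set of vertices with at most one in each block. It is a *clique* if its vertices are pairwise adjacent, so the empty set and singletons are cliques. For selections $K,J$ and a vertex $v$ in a block missed by $J$, put
$$a(K)=\prod_{v\in K}a(v),\qquad \chi(K)=e^{c\binom{|K|}2}\mathbf 1[K\text{ is a clique}],$$
$$\chi(v\mid J)=e^{c|J|}\mathbf 1[v\text{ is adjacent to all of }J].$$
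Then $\chi(J\cup\{v\})=\chi(J)\chi(v\mid J)$ and $\mathbb E[\chi(v\mid J)]=1$.

**Definition 2.3 (The target).** To draw $X\sim\mu$, first draw a selection $K$ with probability proportional to $a_0(K)\chi(K)$. Write the codewords of $K$ into their blocks, and fill all other coordinates with independent uniform signs.

The empty selection gives $\mu$ full support. Tilting by $\rho_\theta$ replaces $a_0$ with $a_\theta$ and gives the remaining signs mean $\theta$. Thus
$$m(\theta)=\frac{\sum_Ka_\theta(K)\chi(K)\,x_\theta(K)}{\sum_Ka_\theta(K)\chi(K)},\tag{3}$$
where $x_\theta(K)\in[-1,1]^d$ equals the codewords of $K$ on their blocks and equals $\theta$ elsewhere.

**Averaging.** Vertices of high level are so light that their edges average out. Let $\eta=e^{-c/3}$. I call $G$ *balanced* if
$$\Big|\sum_{v\in I}a_\theta(v)\,g(v)\,\big(\chi(v\mid J)-1\big)\Big|\le\eta\tag{4}$$
for all of the following choices:

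- a tilt $\theta\in\Gamma^d$, a selection $J$ and a block $j$ missed by $J$;
- a set $I$ of consecutive vertices of $V_j$, all with level above $c(|J|+1)$;
- a function $g$ that is either $1$ or one coordinate of the codeword.

**Lemma 2.4 (Most graphs are balanced).** *$G$ is balanced with probability at least $3/4$.*

*Proof.* The summands in (4) involve disjoint sets of pairs, so they are independent. They are centred and bounded in absolute value by $a(v)e^{c|J|}\le e^{-c}$. No vertex of $I$ is heavy, so Corollary 2.2 bounds their total variance by
$$\sum_{v\in I} a(v)^2e^{c|J|}\le de^{-c}.$$
By Bernstein's inequality, (4) fails with probability at most $2\exp(-e^{c/3}/(3d))\le2\exp(-d^5/3)$. There are at most $e^{5d^2}$ choices of $\theta$, at most $e^d$ of $J$ and at most $e^d$ of $(j,I,g)$. A union bound finishes the proof. ∎

Next, I show that a sample from the target reveals a large clique. For $y\in\mathbb R^d$, let $\mathtt{dec}(y)$ be the selection that contains $(j,Y,T)$ exactly when this is the only vertex of $V_j$ with $\langle y^{(j)},Y\rangle\ge3n/4$. The decoder does not depend on $G$. Put
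$$\mathcal A_G=\{y:\ \mathtt{dec}(y)\text{ is a clique with at least }r/4\text{ vertices}\}.$$

**Lemma 2.5 (Samples reveal large cliques).** *If $G$ is balanced and $s\in[0,1]$, then $\mu*\mathcal N(0,s^2I)$ gives $\mathcal A_G$ probability at least $1-1/(2d)$.*

*Proof.* At $\theta=0$, every level exceeds $N\ge cr$. Condition on the part $J$ of $K$ outside block $j$. By (4) and Lemma 2.1(1), the odds that block $j$ is occupied are
$$\sum_{v\in V_j}a_0(v)\chi(v\mid J)\ge3/4-\eta\ge1/2.$$
Hence $|K|$ stochastically dominates $\mathrm{Bin}(r,1/3)$, and $\mathbb P[|K|<r/4]\le e^{-r/72}\le d^{-4/3}$.

Now condition on $K$ and let $y=X+s\xi$. Decoding succeeds if precisely the vertices of $K$ reach the threshold $3n/4$. In an occupied block, Lemma 2.1(2) shows that a given vertex lands on the wrong side only if a Gaussian of variance at most $n$ deviates by $n/4$ in a given direction. This has probability at most $e^{-n/32}$.

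In an empty block, each inner product is centred and sub-Gaussian with variance proxy $2n$. It reaches the threshold with probability at most $e^{-9n/64}$.

Therefore $\mathtt{dec}(y)\ne K$ with probability at most $2re^{2N-n/32}=2re^{-N/2}\le d^{-2}$. ∎

## 3 Denoising as Search

Formula (3) depends on the whole graph. In this section, I approximate it using only polynomially many cliques, each found by a search.

### 3.1 Reducing Selections to Their Cores

Fix $\theta\in\Gamma^d$.

**Definition 3.1 (Core).** List a selection $K$ in order as $v_1,\dots,v_k$. Let $\kappa(K)$ be the largest $i$ with $\ell(v_i)\le ci$, or $0$ if there is none. The *core* of $K$ is $\{v_1,\dots,v_{\kappa(K)}\}$. A selection $J$ is *a core* if it equals its own core, that is, if all its levels are at most $c|J|$.

For a core $J$, define
$$u(J)=e^{c\binom{|J|}2}\sum_{K:\ \mathrm{core}(K)=J}a(K).$$
Let $\bar x(J)\in[-1,1]^d$ be the average of $x(K)$ over the same selections $K$, with weights $a(K)$. Neither $u$ nor $\bar x$ depends on $G$.

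The *core distribution* is the distribution on cores given by
$$q_\theta(J)\propto u(J)\,\mathbf 1[J\text{ is a clique}].$$
It is well defined because the empty set is both a core and a clique.

**Lemma 3.2 (Cores determine the mean).** *If $G$ is balanced, then*
$$\big\|m(\theta)-\mathbb E_{J\sim q_\theta}[\bar x(J)]\big\|_\infty\le4r^2\eta.$$

The proof averages out the edges of the vertices outside the core, one vertex at a time.

*Proof.* For $0\le t\le r$, let $K[t]$ consist of the first $\max\{t,\kappa(K)\}$ vertices of $K$, or all of $K$ if it has fewer. Let $\phi(K)$ be either $1$ or a fixed coordinate of $x(K)$, and set
$$Z_t(\phi)=\sum_Ka(K)\,\chi(K[t])\,\phi(K).$$
When $\phi$ is a coordinate, $Z_r(\phi)/Z_r(1)$ is that coordinate of $m(\theta)$, and $Z_0(\phi)/Z_0(1)$ is that coordinate of $\mathbb E_{q_\theta}[\bar x]$.

The sets $K[t]$ and $K[t-1]$ differ exactly when $\kappa(K)<t\le|K|$. Write such a selection in order as $K=J\cup\{v\}\cup S$, with $|J|=t-1$. The condition $\kappa(K)<t$ says that $\ell(v)>ct$ and that, for each $i$, the $i$th vertex of $S$ has level above $c(t+i)$. This selection contributes
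$$a(J\cup S)\,\chi(J)\cdot a(v)\,\phi(K)\,\big(\chi(v\mid J)-1\big)$$
to $Z_t(\phi)-Z_{t-1}(\phi)$.

Fix $J$, $S$ and the block of $v$. The admissible vertices $v$ are consecutive in their block and have level above $c(|J|+1)$. As a function of $v$, the value $\phi(K)$ is a codeword coordinate or a constant in $[-1,1]$. By (4), the sum over $v$ has absolute value at most $\eta\,a(J\cup S)\chi(J)$.

The selection $K'=J\cup S$ determines the pair $(J,S)$. It has $\kappa(K')\le t-1$, so $K'[t-1]=J$. Thus $a(J\cup S)\chi(J)$ is precisely the term of $K'$ in $Z_{t-1}(1)$. Summing over $(J,S)$ and at most $r$ blocks gives
$$|Z_t(\phi)-Z_{t-1}(\phi)|\le r\eta\,Z_{t-1}(1).$$

Taking $\phi=1$ shows that $Z_t(1)\le(1+r\eta)^rZ_0(1)\le2Z_0(1)$. Hence $|Z_r(\phi)-Z_0(\phi)|\le2r^2\eta Z_0(1)$ for each $\phi$. Since $|Z_r(\phi)|\le Z_r(1)$,
$$\left|\frac{Z_r(\phi)}{Z_r(1)}-\frac{Z_0(\phi)}{Z_0(1)}\right|\le\frac{|Z_r(\phi)-Z_0(\phi)|+|Z_r(1)-Z_0(1)|}{Z_0(1)}\le4r^2\eta.\qquad∎$$

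### 3.2 Racing the Cores

**Constructing the denoiser.** Let $M=\lceil d^4/\varepsilon^2\rceil$. For every $\theta\in\Gamma^d$, every $1\le i\le M$ and every core $J$ for $\theta$, draw a *clock* $E_{\theta,i,J}\sim\mathrm{Exp}(1)$. The clocks are independent of each other and of $G$. Define
$$J_{\theta,i}=\operatorname*{arg\,min}_{J\text{ a core and a clique}}\frac{E_{\theta,i,J}}{u_\theta(J)},\qquad \widehat m(\theta)=\frac1M\sum_{i=1}^M\bar x_\theta(J_{\theta,i}).$$
Given $G$, the winners $J_{\theta,1},\dots,J_{\theta,M}$ are independent with law $q_\theta$. Extend $\widehat m$ to $[-1,1]^d$ by rounding to a nearest grid point, and set
$$\widehat{\mathcal D}(y,\sigma)=\widehat m\big(\tanh(y/\sigma^2)\big).$$
Once $G$ and the clocks are fixed, this is a deterministic function.

**Lemma 3.3 (Uniform accuracy).** *With probability at least $1/2$, the graph $G$ is balanced and $\widehat{\mathcal D}$ is $\varepsilon$-accurate for $\mu$.*

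*Proof.* Fix a balanced $G$. There are three sources of error.

**Sampling.** By Hoeffding's inequality, a given coordinate of $\widehat m(\theta)$ differs from its mean by more than $\varepsilon/(2\sqrt d)$ with probability at most $2e^{-d^3/8}$. There are at most $de^{5d^2}$ pairs of a grid point and a coordinate. So, with probability at least $3/4$, no such deviation occurs.

**Passing to cores.** By Lemma 3.2, this costs at most $4r^2\eta\le\varepsilon/(4\sqrt d)$ per coordinate.

**Rounding.** The normalising constant of Definition 2.3 satisfies
$$Z=\sum_Ka_0(K)\chi(K)\le(1+|\Pi|)^re^{cr^2}\le e^d.$$
Formula (3) holds on all of $[-1,1]^d$. Its denominator equals $Z\sum_x\mu(x)\rho_\theta(x)$ and is at least $1$, because of the empty selection. Every partial derivative of the denominator, or of a coordinate of the numerator, has absolute value at most $2^dZ\le e^{2d}$. Hence every partial derivative of a coordinate of $m$ is bounded by $2e^{2d}$. Rounding therefore costs at most $2de^{-2d}\le2de^{-c}\le\varepsilon/(4\sqrt d)$ per coordinate.

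The errors sum to at most $\varepsilon/\sqrt d$ per coordinate. Equation (1) and Lemma 2.4 finish the proof. ∎

## 4 The Round Complexity of Diffusion Sampling

How much can the winner of a race teach the sampler? In this section, I show that it nearly always consists of a known clique and fewer than $c$ new vertices. Until the final step, I do not assume that $G$ is balanced.

### 4.1 The Weights of the Cores

Fix $\theta\in\Gamma^d$. It is convenient to replace $u$ with a product that is defined for every selection. Put
$$\beta_j(b)=\sum_{v\in V_j:\ \ell(v)>c(b+1)}a(v),\qquad H(K)=\prod_{j\text{ missed by }K}\big(1+\beta_j(|K|)\big),$$
$$W(K)=e^{c\binom{|K|}2}a(K)H(K).$$

**Lemma 4.1 (Properties of the weights).**

1. **Monotonicity.** *If $K\subseteq K'$, then $H(K')\le H(K)$.*
2. **Comparison.** *Every core $J$ satisfies $W(J)/2\le u(J)\le W(J)$.*
3. **Few competitive subsets.** *Every selection $C$ satisfies*
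$$\sum_{K\subseteq C}\sqrt{W(K)}\le d\,\max_{K\subseteq C}\sqrt{W(K)}.$$

*Proof.* **(1)** Enlarging $K$ removes factors that are at least $1$, and cannot increase the others.

**(2)** Let $b=|J|$, and consider selections $S$ in the blocks missed by $J$. The core of $J\cup S$ is $J$ exactly when, for every $i$, the $i$th vertex of $S$ has level above $c(b+i)$. On the other hand, $H(J)$ is the sum of $a(S)$ over all $S$ whose levels exceed $c(b+1)$. This gives $u(J)\le W(J)$.

A selection counted in $H(J)$ but not in $u(J)$ contains, for some $i\ge2$, a set of $i$ vertices with levels in $(c(b+1),c(b+i)]$. By (2), these selections have total weight at most
$$H(J)\sum_{i\ge2}\frac{(i/100)^i}{i!}\le H(J)\sum_{i\ge2}(e/100)^i\le\frac{H(J)}2.$$

**(3)** I first show that $F=\ln W$ is strongly supermodular. Write $h_j(b)=\ln(1+\beta_j(b))$. Each $h_j$ is non-increasing, and (2) gives
$$\sum_j\big(h_j(b)-h_j(b+1)\big)\le\sum_j\big(\beta_j(b)-\beta_j(b+1)\big)\le\frac1{100}.$$
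Let $|K|=b$, and let $v\in V_j$ and $w$ lie in two different blocks missed by $K$. Then
$$\ln\frac{H(K\cup\{v\})}{H(K)}\le-h_j(b),\qquad \ln\frac{H(K\cup\{v,w\})}{H(K\cup\{w\})}\ge-h_j(b)-\frac1{100}.$$
The term $\ln a(K)$ is additive, and $c\binom{|K|}2$ has mixed second difference $c$. Therefore
$$F(K\cup\{v,w\})-F(K\cup\{v\})-F(K\cup\{w\})+F(K)\ge c/2.\tag{5}$$

Let $F^*$ be the maximum of $F$ over subsets of $C$, and let $K_b$ maximise $F$ among subsets of size $b$. Suppose $K\subseteq C$ has size $b$ and $|K\setminus K_b|=k$. Summing $k^2$ instances of (5) gives
$$2F(K)\le F(K)+F(K_b)\le F(K\cup K_b)+F(K\cap K_b)-ck^2/2\le2F^*-ck^2/2.$$
For given $b$ and $k$, there are at most $r^{2k}$ such sets. Since $r^2e^{-c/8}\le1/2$,
$$\sum_{K\subseteq C}e^{F(K)/2}\le(r+1)\,e^{F^*/2}\sum_{k\ge0}r^{2k}e^{-ck^2/8}\le2(r+1)\,e^{F^*/2}\le d\,e^{F^*/2}.\qquad∎$$

### 4.2 The Progress Made by a Single Race

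In the next lemma, $U$ stands for the vertices that the sampler has already seen.

**Lemma 4.2 (Cascades are small).** *Fix $\theta\in\Gamma^d$ and a vertex set $U$ containing all heavy vertices. Let $G$ have any law with the following properties.*

- *The induced graph $G[U]$ is deterministic. It has a family of at most $B$ cliques such that each of its cliques lies inside a member of the family.*
- *For every set $\mathcal F$ of vertex pairs, none contained in $U$, all pairs in $\mathcal F$ are edges with probability at most $e^{-c|\mathcal F|}$.*

*If $J$ has conditional law $q_\theta$ given $G$, then*
$$\mathbb P\big[|J\setminus U|\ge c\big]\le2d^2Be^{-c}.$$

The idea is to trap the levels of the new vertices in a short interval. They cannot be high, because they belong to a core. They are unlikely to be low, because there are too few low vertices for any of them to have the required edges. Flatness then leaves very little weight to choose from.

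*Proof.* Throughout, $K$ ranges over the cliques of $G[U]$. Put
$$W^*=\max_KW(K),\qquad \Delta(K)=\ln\frac{W^*}{W(K)}\ge0.$$
Applying Lemma 4.1(3) to each member of the family gives
$$\sum_Ke^{-\Delta(K)/2}\le dB.\tag{6}$$

**The normalising constant.** A clique $K$ that attains $W^*$ is a core. Otherwise it would contain a vertex with $\ell(v)>c|K|$. By Lemma 4.1(1), deleting $v$ would multiply $W$ by at least $e^{\ell(v)-c(|K|-1)}>1$. Lemma 4.1(2) now shows that the normalising constant of $q_\theta$ is always at least $W^*/2$.

**Excluding low levels.** Let $\mathcal E$ be the event that some $K$ and some $v\notin U$ form a clique $K\cup\{v\}$ with
$$\ell(v)<c|K|-\Delta(K)-c.$$
A pair $(K,v)$ satisfying this inequality forms a clique with probability at most $e^{-c|K|}\le a(v)e^{-\Delta(K)-c}$. The vertices outside $U$ are not heavy, so they have total weight at most $d$. By (6),
$$\mathbb P[\mathcal E]\le d^2Be^{-c}.$$

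**Summing over the remaining cores.** Suppose $\mathcal E$ does not occur, and consider a core that is a clique. Write it as $K\cup A$, where $K\subseteq U$, $A\cap U=\emptyset$ and $|A|=k\ge1$. Every level in $A$ lies in the deterministic interval
$$I_{K,k}=\big[\,c|K|-\Delta(K)-c,\ \ c(|K|+k)\,\big],$$
whose length is at most $\Delta(K)+2ck$.

A selection of this form has $f=k|K|+\binom k2$ pairs not contained in $U$, so it is a clique with probability at most $e^{-cf}$. By Lemma 4.1,
$$u(K\cup A)\le W(K\cup A)\le W(K)\,a(A)\,e^{cf}.$$
The two exponential factors cancel. For fixed $K$ and $k$, inequality (2) therefore bounds the expected total $u$-weight of these cliques by
$$\frac{W(K)}{k!}\Big(\sum_{v\notin U:\ \ell(v)\in I_{K,k}}a(v)\Big)^k\le\frac{W(K)}{k!}\left(\frac{\Delta(K)+2ck}{100c}\right)^k.$$
Apply $z^k/k!\le e^z$ with $z=k+\Delta(K)/(2c)$. The right-hand side is then at most
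$$W(K)\,50^{-k}e^{k+\Delta(K)/(2c)}\le W^*e^{-\Delta(K)/2}e^{-2k}.$$
Sum over $K$ using (6), sum over $k\ge c$ and divide by $W^*/2$. This yields
$$\mathbb P\big[|J\setminus U|\ge c\big]\le d^2Be^{-c}+2dB\sum_{k\ge c}e^{-2k}\le2d^2Be^{-c}.\qquad∎$$

### 4.3 Proof of the Lower Bound

It remains to maintain the hypotheses of Lemma 4.2 against an adaptive sampler. This is where the search view is needed. A race can be run as a sequence of failed tests followed by one success, and failed tests can only make edges less likely.

*Proof of Theorem 1.3.* Fix the sampler's coins, and draw $G$ and the clocks as in Sections 2 and 3. Every query corresponds to a grid point. I may assume that no grid point is queried twice, since its answer would be the same.

**The exploration.** I reveal $G$ gradually while keeping a list $\mathcal L$ of cliques, initially $\{\emptyset\}$. Let $U$ be the union of its members. There are two operations.

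- To *test* a selection is to reveal whether it is a clique.
- To *record* a known clique $K$, test every pair of vertices from different blocks with one end in $K\setminus U$ and the other in $U\setminus K$. If any such pair is an edge, abort. Otherwise, append $K$ to $\mathcal L$.

Each round of the sampler is processed in two steps.

1. For every query $\theta$ in the batch, record each of its heavy vertices as a singleton.
2. For every query $\theta$ and every $i\le M$, reveal the clocks of race $(\theta,i)$. Test the cores in increasing order of $E_{\theta,i,J}/u_\theta(J)$ until one is a clique. This clique is $J_{\theta,i}$; record it.

The winners determine the answers, and hence the next batch. When the sampler outputs $y$, record each vertex of $\mathtt{dec}(y)$ as a singleton.

By Corollary 2.2, the length of the list never exceeds
$$1+Q(d^5+M)+r\le B:=Qd^6/\varepsilon^2.$$

**First invariant.** After each completed recording, $G[U]$ is fully known, and each of its cliques lies inside a member of $\mathcal L$.

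To see this, note that recording $K$ determines all new pairs inside $U\cup K$. A clique of the enlarged graph either lies in the old $U$ or contains a vertex of $K\setminus U$. In the latter case it lies in $K$, because that vertex has no neighbour in $U\setminus K$.

**Second invariant.** Condition on the history at any point before an abort. If no pair in a set $\mathcal F$ lies inside a successfully tested selection, then all pairs in $\mathcal F$ are edges with probability at most $e^{-c|\mathcal F|}$.

Indeed, each operation is determined by the history, and the unrevealed clocks are independent of the history and of $G$. Thus the conditional law of $G$ is its original law conditioned on the test outcomes. Successful tests force certain edges to be present and leave the other pairs independent. The failed tests together impose a decreasing event on those other pairs. Harris's inequality gives the claim.

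**The probability of failure.** Recording tests at most $(rB)^2\le dB^2$ pairs in total. By the second invariant, each is an edge with conditional probability at most $e^{-c}$. So the exploration aborts with probability at most $dB^2e^{-c}$.

Now condition on the history at the end of step 1 of round $t$, and let $U_t$ be the current value of $U$. It contains the heavy vertices of every query in the batch, as well as every successfully tested selection. The clocks for this batch are still unrevealed. The two invariants therefore let me apply Lemma 4.2 to each race of the batch, with the same set $U_t$:
$$\mathbb P\big[|J_{\theta,i}\setminus U_t|\ge c\ \big|\ \text{history}\big]\le2d^2Be^{-c}.$$
There are at most $QM\le B$ races in total. Hence, except with probability
$$3d^2B^2e^{-c}\le3d^{-6},$$
the exploration never aborts, and every winner has fewer than $c$ vertices outside the set $U_t$ of its round.

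**Counting the progress.** On this event, the first invariant places $J_{\theta,i}\cap U_t$ inside a singleton or a clique listed before round $t$. So the size of the largest listed clique grows by at most $c$ per round, and it ends at no more than $cR<r/4$.

The final set $U$ contains $\mathtt{dec}(y)$. If $\mathtt{dec}(y)$ is a clique, it lies inside a listed clique and so has fewer than $r/4$ vertices. Thus $y\notin\mathcal A_G$. Averaging over the sampler's coins gives
$$\mathbb P[y\in\mathcal A_G]\le3d^{-6}.$$

**Fixing the instance.** The event of Lemma 3.3 has probability at least $1/2$. Hence it contains a realisation of $G$ and the clocks for which $\nu(\mathcal A_G)\le6d^{-6}$. For this realisation, $\widehat{\mathcal D}$ is $\varepsilon$-accurate, and Lemma 2.5 gives
$$\delta_{\rm TV}\big(\nu,\ \mu*\mathcal N(0,s^2I)\big)\ge1-\frac1{2d}-6d^{-6}\ge1-\frac1d$$
for every $s\in[0,1]$. ∎

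### 4.4 Some Consequences

**Score oracles.** Let $p=\mu*\mathcal N(0,I)$, a mixture of unit-variance Gaussians, and let $p_\sigma=p*\mathcal N(0,\sigma^2I)$. Differentiating the density gives
$$\nabla\ln p_\sigma(y)=\frac{\mathcal D_\mu(y,\sqrt{1+\sigma^2})-y}{1+\sigma^2}.$$
Substituting $\widehat{\mathcal D}$ gives scores with error at most $\varepsilon$ everywhere. Hence Theorem 1.3 also applies to sampling $p$ from such scores.

**Expected cost.** Suppose a sampler has total variation error at most $1/2$ on every instance, with at most $\bar R$ rounds and $\bar Q$ queries in expectation. Stopping it after $10\bar R$ rounds or $10\bar Q$ queries leaves error at most $0.7$. The lower bound therefore holds for expected cost too, up to a constant factor.

**Random errors.** Does the result rely on errors that were chosen adversarially? The next corollary shows that independent noise is enough.

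**Corollary 4.3 (Exact denoisers with small independent noise).** *Suppose each query returns $\mathcal D_\mu(y,\sigma)$ plus fresh $\mathcal N(0,\tau^2I)$ noise, where $0<\tau\le1$. If*
$$1\le R\le10^{-6}\,\frac{\sqrt d}{\ln^{3/2}(Q^{3/2}d^2/\tau)},$$
*then the conclusion of Theorem 1.3 holds for this oracle, with $1-2/d$ in place of $1-1/d$.*

*Proof.* Put $\varepsilon=\tau/(d\sqrt Q)$. Apply Theorem 1.3 to the sampler that queries $\widehat{\mathcal D}$, adds the noise itself and passes the result to the given sampler. By the chain rule, replacing $\widehat{\mathcal D}$ with $\mathcal D_\mu$ gives a transcript within relative entropy $Q\varepsilon^2/(2\tau^2)$ nats. Pinsker's inequality bounds the change in the output law by $1/(2d)$ in total variation. ∎

## 5 Conclusion and Open Questions

I showed that diffusion sampling needs $\widetilde\Omega(\sqrt d)$ parallel rounds, even with a denoiser that is uniformly accurate to any fixed inverse polynomial. This improves the exponent $1/3$ of Kou and Wang (2026) and matches the upper bound of Anari et al. (2025) up to logarithmic factors. Ideas from relative entropy coding entered twice. Rescaling arrival times controlled the codebook under every query, and sampling by a race limited what each answer reveals.

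Two questions remain. The first is the correct power of the logarithm, which I have not tried to optimise.

The second concerns denoisers that return exact real numbers, which the theorem does not cover. That model behaves differently. If $\mu$ on $\{\pm1\}^d$ has rational probabilities, then $m$ is a rational function with rational coefficients. Its exact value at one point with algebraically independent coordinates already determines $\mu$. A lower bound for unrestricted exact queries would therefore need targets with continuous hidden parameters.
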